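\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ch}{\textnormal{ch}}

\title{The minimum number of edges in $6$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimum number of edges in a $6$-critical graph on $n$ vertices for every $n$. For $n\geq 8$, it is $\frac{14n-9}{5}$ if $n\equiv 1\pmod 5$, it is $\frac{14n-3}{5}$ if $n\equiv 2\pmod 5$, and it is $\lceil\frac{14n}{5}\rceil$ otherwise. This proves the case $k=6$ of a conjecture made by Ore in 1967, the smallest case left open by the work of Kostochka and Yancey. We deduce the result from a theorem listing the positive values that $14v(G)-5e(G)$ can take on a $6$-critical graph $G$.
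\end{abstract}

\maketitle

\section{Introduction}

A \textit{$k$-colouring} of a graph assigns one of $k$ colours to each vertex so that adjacent vertices receive different colours. A graph is \textit{$k$-critical} if it has no $(k-1)$-colouring, while each of its proper subgraphs has one. Our graphs are finite and simple, and $v(G)$ and $e(G)$ stand for the numbers of vertices and edges of $G$.

A graph that needs $k$ colours contains a $k$-critical subgraph, so any lower bound on the number of edges in critical graphs is also a colouring theorem for sparse graphs. For $k\geq 4$, there is a $k$-critical graph on $n$ vertices exactly when $n=k$ or $n\geq k+2$. For such $n$, let $f_k(n)$ be the least number of edges in such a graph. Dirac \cite{Dirac} asked for the value of $f_k(n)$ in 1957, and the question is Problem 5.3 in the book of Jensen and Toft \cite{JT}. The answer is known when $n$ is small.

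\begin{thm}[Gallai \cite{Gallai}; Kostochka \& Stiebitz \cite{KS}]\label{small}
Let $k\geq 4$. If $k+2\leq n\leq 2k-1$, then
\[f_k(n)=\frac{(k-1)n+(n-k)(2k-n)}{2}-1.\]
Moreover, $f_k(2k)=k^2-3$.
\end{thm}

Larger critical graphs can be built with the construction of Haj\'os. As Ore \cite{Ore} observed, this gives
\begin{equation}\label{hajos}
f_k(n+k-1)\leq f_k(n)+\frac{(k+1)(k-2)}{2}.
\end{equation}
He conjectured that no construction does better.

\begin{conj}[Ore, \cite{Ore}]\label{oreconj}
Equality holds in \eqref{hajos} whenever $k\geq 4$, $n\geq k$ and $n\neq k+1$.
\end{conj}

Almost fifty years later, Kostochka and Yancey found the rate of growth of $f_k$.

\begin{thm}[\cite{KY}]\label{KYbound}
If $k\geq 4$ and $G$ is $k$-critical, then
\[e(G)\geq \frac{(k+1)(k-2)v(G)-k(k-3)}{2(k-1)}.\]
\end{thm}

This proves Conjecture \ref{oreconj} when $k=4$ and when $n\equiv 1\pmod{k-1}$. It also shows that, for fixed $k$, the conjecture fails for at most finitely many $n$. It does not give the value of $f_k(n)$ in the other residue classes, since a single failure would lower all later values in its class. In a second paper, the same authors described the graphs for which their bound is tight.

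\begin{definition}
Let $W_1$ and $W_2$ be disjoint graphs, let $ab\in E(W_1)$, and let $w\in V(W_2)$. Partition the neighbours of $w$ into two nonempty sets. Take the union of $W_1-ab$ and $W_2-w$, and join $a$ to every vertex of the first set and $b$ to every vertex of the second. The result is an \textit{Ore composition} of $W_1$ and $W_2$. The \textit{$k$-Ore graphs} form the smallest class that contains $K_k$ and is closed under Ore compositions.
\end{definition}

\begin{thm}[\cite{KYtight}]\label{KYtight}
Let $k\geq 4$ and let $G$ be $k$-critical. If $G$ is $k$-Ore, then equality holds in Theorem \ref{KYbound}. Otherwise
\[e(G)\geq \frac{(k+1)(k-2)v(G)-y_k}{2(k-1)},\qquad\text{where } y_k=\max\{2k-6,\ k^2-5k+2\}.\]
\end{thm}

Theorem \ref{KYtight} settles Conjecture \ref{oreconj} for $k=5$. For $k=6$ it determines $f_6(n)$ when $n\equiv 0,1,2\pmod 5$, but for every $n\geq 13$ with $n\equiv 3,4\pmod 5$ it leaves two candidates. Later work has improved the bound for graphs without large cliques \cite{Postle,GP,GLP,MS}, and has studied its analogues for digraphs \cite{HPR} and for list and correspondence colouring \cite{Bradshaw}. To our knowledge, Conjecture \ref{oreconj} has remained open for every $k\geq 6$. We prove it for $k=6$.

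\begin{thm}\label{mainintro}
For $n=6$ and for every $n\geq 8$,
\[
f_6(n)=\begin{cases}
(14n-9)/5 & \text{if } n\equiv 1\pmod 5,\\
(14n-3)/5 & \text{if } n\equiv 2\pmod 5,\\
\lceil 14n/5\rceil & \text{otherwise.}
\end{cases}
\]
In particular $f_6(n+5)=f_6(n)+14$, and so Conjecture \ref{oreconj} holds for $k=6$.
\end{thm}

The upper bound is already known. Indeed $f_6(6)=15$, and Theorem \ref{small} gives the values $23,26,28,29,33$ for $n=8,\dots,12$. These agree with the formula, and \eqref{hajos} does the rest. For the lower bound we use the potential method of Kostochka and Yancey.

\begin{definition}
The \textit{potential} of a graph $G$ is $p(G):=14v(G)-5e(G)$. For $R\subseteq V(G)$, we write $p(R)$ for $p(G[R])$.
\end{definition}

Our main theorem is the following.

\begin{thm}\label{main}
Every $6$-critical graph $G$ satisfies one of the following:
\begin{itemize}
\item $p(G)=9$ and $G$ is $6$-Ore,
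\item $p(G)=4$ and $v(G)\equiv 1\pmod 5$,
\item $p(G)=3$ and $v(G)\equiv 2\pmod 5$, or
\item $p(G)\leq 0$.
\end{itemize}
\end{thm}

Since $p(G)\equiv -v(G)\pmod 5$, the first outcome also forces $v(G)\equiv 1\pmod 5$. The lower bounds in Theorem \ref{mainintro} now follow by solving for $e(G)$ in each residue class.

The plan of the proof comes from Moore and Smith-Roberge \cite{MS}, who improved the additive constant in Theorem \ref{KYbound} for triangle-free $4$-critical graphs. Their idea is to list, in the statement being proved, all the critical graphs whose potential is above the target. When a quotient of a minimum counterexample yields a smaller critical graph, they go through the list, and use the structure of each exceptional family to make up for its large potential. They sort the families by adding to the potential a term that counts disjoint triangles.

We follow this plan, but sort the exceptional graphs by their order modulo $5$. We have no structural description of the infinite families with potential $4$ and $3$, and the point of the proof is that none is needed. As the list of possible potentials has holes, the potential of a subgraph can exceed that of a minimum counterexample only by $5$, $10$, $11$, or at least $14$. These holes show that any one edge can be added to a proper induced subgraph without destroying $5$-colourability. This yields enough local information to deal with the $6$-Ore graphs, and from there we recover the main reduction of \cite{KY}. One other reduction of \cite{KY}, which adds two edges, does not carry over. We avoid it by applying a kernel argument twice in the discharging.

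Our proof does not settle Conjecture \ref{oreconj} for any $k\geq 7$. The discharging shows only that the average degree is at least $k-\frac{2}{k-1}$, and for $k\geq 7$ this is not enough. For instance, the conjecture predicts that $f_7(n)=\frac{10n+5}{3}$ when $n\equiv 4\pmod 6$. The following consequence of the conjecture may be more approachable; Theorem \ref{main} answers it for $k=6$.

\begin{question}
Does every $k$-critical graph $G$ with average degree less than $k-\frac{2}{k-1}$ satisfy $v(G)\equiv 1$ or $2\pmod{k-1}$?
\end{question}

Section \ref{oresection} contains two lemmas on $6$-Ore graphs, and Section \ref{potentialsection} sets up the potential method and the kernel argument. In Section \ref{minsection} we take a minimum counterexample to Theorem \ref{main} and describe the neighbourhoods of its vertices of degree $5$. The discharging in Section \ref{dischargingsection} completes the proof.

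From now on, a \textit{colouring} is a $5$-colouring. We write $N[u]$ for the closed neighbourhood of $u$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. We use the standard facts that a $6$-critical graph is $2$-connected and has minimum degree at least $5$.

\section{Cliques in $6$-Ore graphs}\label{oresection}

We need to find a dense piece of a $6$-Ore graph that avoids a given vertex or clique. Lemmas of this kind appear in \cite{Postle,GP,GLP,MS}. We prove the two versions that we use.

\begin{definition}
A graph is \textit{almost Ore} if it is obtained from a $6$-Ore graph by deleting one edge. An \textit{emerald} of a graph $W$ is a $K_5$ subgraph whose vertices all have degree $5$ in $W$.
\end{definition}

\begin{lemma}\label{avoidvertex}
If $W$ is $6$-Ore and $z\in V(W)$, then $W-z$ contains an almost Ore subgraph or an emerald of $W$.
\end{lemma}

\begin{proof}
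We use induction on $v(W)$. If $W=K_6$, then $W-z$ is an emerald. Otherwise $W$ is an Ore composition of $6$-Ore graphs $W_1$ and $W_2$, using the edge $ab$ of $W_1$ and the vertex $w$ of $W_2$. If $z\notin V(W_1)$, then $W_1-ab$ is an almost Ore subgraph of $W-z$. If $z\in V(W_1)$, apply the induction hypothesis to $W_2$ and $w$. This suffices, because $W_2-w\subseteq W-z$ and the vertices of $W_2-w$ have the same degrees in $W$ as in $W_2$.
\end{proof}

\begin{lemma}\label{avoidclique}
Let $W$ be $6$-Ore and let $X$ be a nonempty clique of $W$. If $|X|=1$ or $W\neq K_6$, then $W-X$ contains an almost Ore subgraph, or a $K_5$ in which at least four vertices have degree $5$ in $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{avoidvertex} we may assume that $W\neq K_6$. Let $W_1,W_2,ab$ and $w$ be as in the previous proof. If $X\subseteq V(W_1)$, apply Lemma \ref{avoidvertex} to $W_2$ and $w$. Otherwise $X$ contains a vertex of $W_2-w$, and so $X\cap V(W_1)\subseteq\{a,b\}$. As $a$ and $b$ are nonadjacent in $W$, we may assume that $b\notin X$. Now apply Lemma \ref{avoidvertex} to $W_1$ and $a$. This suffices, because $W_1-a\subseteq W-X$ and every vertex of $W_1-a$ other than $b$ has the same degree in $W$ as in $W_1$.
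\end{proof}

\section{Tools from the Potential Method}\label{potentialsection}

In this section, $G$ is an arbitrary $6$-critical graph. The quotient below is due to Kostochka and Yancey \cite{KY}, and our terminology follows \cite{MS}.

\begin{definition}
Let $R$ be a proper subset of $V(G)$ with $|R|\geq 6$, and let $\phi$ be a colouring of $G[R]$. The \textit{boundary} $\partial R$ is the set of vertices of $R$ with a neighbour outside $R$. The \textit{quotient} $G_\phi$ is obtained from $G-R$ by adding a clique $\{c_1,\dots,c_5\}$, and joining $u\notin R$ to $c_\alpha$ whenever $u$ has a neighbour in $R$ of colour $\alpha$.
\end{definition}

If $G_\phi$ had a colouring, we could assume that each $c_\alpha$ has colour $\alpha$, and combine it with $\phi$ to colour $G$. So $G_\phi$ has a $6$-critical subgraph $W$, and $v(W)<v(G)$.

\begin{definition}
We call $W$ an \textit{extender} of $R$. Its \textit{source} is $X:=V(W)\cap\{c_1,\dots,c_5\}$, and the \textit{extension} of $R$ is $R':=R\cup(V(W)\setminus X)$. For each edge of $W$ with an end outside $X$, fix one edge of $G$ that gives rise to it. An edge of $G[R']$ is \textit{spare} if it is neither one of these edges nor an edge of $G[R]$. The \textit{waste} $t$ is the number of spare edges plus the number of pairs in $X$ that are nonadjacent in $W$. The \textit{drop} of the extension is $p(R)-p(R')$.
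\end{definition}

Note that $X\neq\emptyset$ because $G-R$ has a colouring, and that $R'\neq R$ because $v(W)\geq 6$. We need the Potential-Extension Lemma as an identity, since we will be concerned with exact values.

\begin{lemma}[Potential-Extension Lemma]\label{extension}
With the notation above and $x:=|X|$,
\[p(R)-p(R')=p(K_x)-p(W)+5t.\]
If $R'=V(G)$, then moreover:
\begin{enumerate}[(i)]
\item $t\geq|\phi(\partial R)|-x$, and
\item for $u\notin R$, the number of spare edges incident with $u$ is $\deg_G(u)-\deg_W(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|R'|=|R|+v(W)-x$ and $e(G[R'])=e(G[R])+e(W)-\binom{x}{2}+t$, which gives the identity. Suppose that $R'=V(G)$. If a vertex of $\partial R$ has colour $\alpha$ and $c_\alpha\notin X$, then its edges to $V(G)\setminus R$ are spare. This proves (i). Every edge of $G$ at a vertex $u\notin R$ is either spare or was fixed for an edge of $W$ at $u$, which proves (ii).
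\end{proof}

Our second tool is a list colouring lemma. Kostochka and Yancey prove it by showing that a suitable digraph is kernel-perfect.

\begin{lemma}[\cite{KY}, Section 2]\label{kernel}
Let $A$ be an independent set in a graph $H$, and orient the edges between $A$ and $V(H)\setminus A$ arbitrarily. Let $d^-(u)$ be the number of these edges directed towards $u$. If every vertex $u$ has a list of more than $\deg_H(u)-d^-(u)$ colours, then $H$ has a proper colouring from these lists.
\end{lemma}

The following consequence is a special case of a result of Kierstead and Rabern \cite{KR}. We include the short derivation.

\begin{lemma}\label{count}
Let $A$ be an independent set of vertices of degree $5$ in $G$, and let $B$ be a set of vertices of degree $6$. Then $e(A,B)\leq|A|+2|B|$.
\end{lemma}

\begin{proof}
Suppose not. For $S\subseteq A\cup B$, let $m(S):=e(A\cap S,B\cap S)$ and $h(S):=\sum_{u\in S}(\deg_G(u)-4)$. Then $m(A\cup B)>h(A\cup B)$, so there is a minimal nonempty set $S\subseteq A\cup B$ with $m(S)\geq h(S)$.

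For nonempty $Z\subseteq S$, minimality gives $m(S\setminus Z)\leq h(S\setminus Z)$. Hence at least $h(Z)$ of the edges between $A\cap S$ and $B\cap S$ have an end in $Z$. By Hall's theorem, these edges can be oriented so that $d^-(u)\geq\deg_G(u)-4$ for all $u\in S$.

Colour $G-S$, and let $H:=G[S]$. The number of colours still available at $u\in S$ is at least $5-\deg_G(u)+\deg_H(u)$, which exceeds $\deg_H(u)-d^-(u)$. By Lemma \ref{kernel} the colouring extends to $G$, a contradiction.
\end{proof}

\section{The structure of a minimum counterexample}\label{minsection}

For $k=6$, Theorem \ref{KYtight} says that a $6$-critical graph either is $6$-Ore and has potential $9$, or has potential at most $4$. The congruences in Theorem \ref{main} hold automatically. So the counterexamples to Theorem \ref{main} are precisely the $6$-critical graphs of potential $1$ or $2$.

Two vertices are \textit{twins} if they have the same closed neighbourhood. For the rest of the paper, $G$ is a counterexample with the fewest vertices and, subject to this, with the most pairs of twins. Let $V:=V(G)$ and $n:=v(G)$. Then $n\equiv 3$ or $4\pmod 5$, and Theorem \ref{small} rules out $n=8$ and $n=9$. Thus $n\geq 13$. A vertex of $G$ is \textit{low} if it has degree $5$. Let
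\[\cP:=\{9,4,3\}\cup\{0,-1,-2,\dots\}.\]
This set is closed under subtracting $5$, so the choice of $G$ gives the following.

\begin{obs}\label{smaller}
If $W$ is $6$-critical with $v(W)<n$, and $j\geq 0$ is an integer, then $p(W)-5j\in\cP$.
\end{obs}

The potentials of $K_1,\dots,K_5$ are $14,23,27,26,20$. By Lemma \ref{extension}, the drop of an extension is therefore $5t$ plus the appropriate entry of the following table.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & p(W)=9 & p(W)=4 & p(W)=3 & p(W)\leq 0\\ \hline
x=1 & 5 & 10 & 11 & \geq 14\\
x=2 & 14 & 19 & 20 & \geq 23\\
x=3 & 18 & 23 & 24 & \geq 27\\
x=4 & 17 & 22 & 23 & \geq 26\\
x=5 & 11 & 16 & 17 & \geq 20
\end{array}
\end{equation}
For $R\subseteq V$, the \textit{gap} of $R$ is $g(R):=p(R)-p(G)$. Let
\[\cD:=\{5,10,11\}\cup\{14,15,16,\dots\}.\]

\begin{lemma}\label{semigroup}
Every drop lies in $\cD$. If $R$ is a proper subset of $V$ with $|R|\geq 6$, then $g(R)\in\cD$.
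\end{lemma}

\begin{proof}
The set $\cD$ is closed under addition, and it contains $5$ and every entry of \eqref{table}. So it contains every drop. Taking extensions repeatedly leads from $R$ to $V$, and $g(R)$ is the sum of the drops along the way.
\end{proof}

\begin{cor}\label{holes}
If $S$ is a proper subset of $V$ with $|S|\geq 2$, then $p(S)-5\notin\cP$. Moreover, $G$ has no almost Ore subgraph, and in particular no $K_6-e$ subgraph.
\end{cor}

\begin{proof}
If $|S|\leq 5$, then $p(S)\geq 20$. Otherwise Lemma \ref{semigroup} applies. It shows that $p(S)-5$ is $1$, $6$, $7$ or at least $10$ if $p(G)=1$, and is $2$, $7$, $8$ or at least $11$ if $p(G)=2$. None of these values lies in $\cP$.

If $S$ is the vertex set of an almost Ore subgraph, then $p(S)-5=9-5j\in\cP$ for some $j\geq 0$. Hence $S=V$. But then $p(G)\equiv 4\pmod 5$, a contradiction.
\end{proof}

\begin{lemma}\label{oneedge}
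If $R$ is a proper subset of $V$ and $a,b\in R$ are distinct, then $G[R]$ has a colouring in which $a$ and $b$ receive different colours.
\end{lemma}

\begin{proof}
Suppose not. Then $G[R]+ab$ has a $6$-critical subgraph $W$. At most one edge of $W$ is not in $G$, so $p(V(W))-5=p(W)-5j$ for some $j\geq 0$. By Observation \ref{smaller}, this contradicts Corollary \ref{holes}.
\end{proof}

The two reductions in the next lemma are adapted from \cite{KY}.

\begin{lemma}\label{K5}
Let $K$ be a clique of size five in $G$. Any two low vertices of $K$ are twins, and $K$ contains at most two low vertices.
\end{lemma}

\begin{proof}
Let $u,u'\in K$ be low, and let $a$ and $a'$ be their respective neighbours outside $K$. Suppose that $a\neq a'$. By Lemma \ref{oneedge}, there is a colouring of $G-u-u'$ in which $a$ and $a'$ differ. Two colours are missing from $K\setminus\{u,u'\}$, and one of the two ways of placing them on $u$ and $u'$ gives a colouring of $G$. This contradiction shows that $u$ and $u'$ are twins.

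Now suppose that $K=C\cup\{b,c\}$, where $C$ consists of three low vertices. Let $a$ be their common neighbour outside $K$. As $G$ has no $K_6-e$ subgraph, $a$ is not adjacent to $b$. Let $G'$ be obtained from $G-C$ by identifying $a$ and $b$ into a vertex $z$. A colouring of $G'$ would leave three colours for $C$, and so would yield a colouring of $G$. Thus $G'$ has a $6$-critical subgraph $W$, and $z\in V(W)$ since $G$ is critical. Let $R:=(V(W)\setminus\{z\})\cup\{a,b\}$ and $S:=R\cup K$. Then $|R|=v(W)+1$ and $e(G[R])\geq e(W)$, and there are $12$ edges incident with $C$.

If $c\in R$, then $S$ has $v(W)+4$ vertices and $e(W)+12+j$ edges for some $j\geq 0$. So $p(S)=p(W)-5j-4\leq 5$, and Corollary \ref{holes} gives $S=V$. But then $p(W)-5j\in\{5,6\}$, contrary to Observation \ref{smaller}.

If $c\notin R$, we count the edge $bc$ as well. Then $S$ has $v(W)+5$ vertices and $e(W)+13+j$ edges for some $j\geq 0$. So $p(S)-5=p(W)-5j\in\cP$, and again $S=V$. We counted only four edges at $c$, and hence $j\geq 1$. Therefore $p(G)=p(W)-5(j-1)\in\cP$, a contradiction.
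\end{proof}

We can now use the structure of $6$-Ore graphs to identify the sets of small gap.

\begin{lemma}[Gap Lemma]\label{gap}
Let $R$ be a proper subset of $V$ with $|R|\geq 6$, and let $U:=V\setminus R$. If $g(R)\leq 14$ or $g(R)=18$, then $U$ is a clique of low vertices, and $(g(R),|U|)$ is one of $(11,1)$, $(14,4)$ and $(18,3)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. As $G$ is $2$-connected, $|\partial R|\geq 2$. By Lemma \ref{oneedge}, there is a colouring $\phi$ of $G[R]$ that uses at least two colours on $\partial R$. Let $W,X,R',x$ and $t$ be as in Lemma \ref{extension}.

Suppose that $R'\neq V$. By Lemma \ref{semigroup} and the induction hypothesis, $g(R')$ is $11$ or at least $14$, while the drop is $5$ or at least $10$. So $g(R)$ is $16$ or at least $19$, a contradiction.

Hence $R'=V$, and $g(R)$ equals the drop. By Lemma \ref{extension}(i), if $x=1$ then $t\geq 1$. Inspecting \eqref{table}, we find that $p(W)=9$, and that either $x=t=1$, or $x\in\{2,3,5\}$ and $t=0$. In both cases $W$ is $6$-Ore, $X$ is a clique of $W$, and there is at most one spare edge.

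Suppose that $x=1$ or $W\neq K_6$. Since $W-X\subseteq G$, Lemma \ref{avoidclique} and Corollary \ref{holes} give a $K_5$ in $W-X$ with four vertices of degree $5$ in $W$. A spare edge has at most one end in this $K_5$. By Lemma \ref{extension}(ii), three of its vertices are low, contrary to Lemma \ref{K5}.

So $W=K_6$ and $t=0$. Then $U$ is a clique of $6-x$ vertices, all low by Lemma \ref{extension}(ii). For $x=5,2,3$, the drop is $11,14,18$ respectively.
\end{proof}

\begin{cor}\label{nolowK4}
If $p(G)=1$, then $G$ has no clique of four low vertices.
\end{cor}

\begin{proof}
Suppose that $U$ is such a clique. Its vertices are not all twins, since $G$ has no $K_6-e$ subgraph. So there are $u_1,u_2\in U$ and $a\notin U$ such that $a$ is adjacent to $u_1$ and not to $u_2$. Let $b$ and $b'$ be the neighbours of $u_2$ outside $U$, and let $G':=(G-U)+ab+ab'$.

In a colouring of $G'$, every vertex of $U$ has at least three available colours, and the colour of $a$ is available at $u_2$ but not at $u_1$. By Hall's theorem, such a colouring would extend to $G$. Thus $G'$ has a $6$-critical subgraph $W$. The set $S:=V(W)$ satisfies $p(S)=p(W)-5j+10$ for some $j\geq 0$. By Observation \ref{smaller}, either $g(S)=18$ or $g(S)\leq 13$. Lemma \ref{gap} now gives $|V\setminus S|\leq 3$, which is impossible as $S$ is disjoint from $U$.
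\end{proof}

\begin{lemma}\label{threecolours}
Let $R$ be a proper subset of $V$ with $|R|\geq 6$ and $p(R)=20$. Every colouring of $G[R]$ uses at most three colours on $\partial R$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ uses at least four colours on $\partial R$, and let $R',x$ and $t$ be as in Lemma \ref{extension}. Note that $g(R)=19$ if $p(G)=1$, and $g(R)=18$ if $p(G)=2$.

If $R'\neq V$, then $g(R')$ is $11$ or at least $14$, and the drop is $5$ or at least $10$. The only possibility is that $g(R')=14$ and $g(R)=19$. Then $p(G)=1$, and $V\setminus R'$ is a clique of four low vertices by Lemma \ref{gap}. This contradicts Corollary \ref{nolowK4}.

So $R'=V$, the drop is $18$ or $19$, and $t\geq 4-x$. But by \eqref{table}, the drop is at least $20$ if $x\leq 3$, and is $11$, $16$, $17$ or at least $20$ if $x\geq 4$.
\end{proof}

A \textit{cluster} is a maximal set of low vertices with the same closed neighbourhood. The next lemma is the main reduction of \cite{KY}, in which a vertex is replaced by a copy of one of its neighbours. The new difficulty is that the critical subgraph it produces may be a $6$-Ore graph other than $K_6$.

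\begin{lemma}\label{clone}
Let $C$ be a cluster, let $u\in C$, and let $y\notin C$ be a neighbour of $u$. Suppose that either $y$ lies in a cluster of size at most $|C|$, or $6\leq\deg(y)\leq 4+|C|$. Then $N[u]\setminus\{y\}$ is a clique.
\end{lemma}

\begin{proof}
In both cases, $y$ has at most four neighbours outside $C$. Let $G'$ be obtained from $G-y$ by adding a vertex $u'$ adjacent to the five vertices of $N[u]\setminus\{y\}$.

Suppose that $G'$ has a colouring. Give $y$ a colour missing from its neighbours outside $C$. At least $|C|$ of the colours on $C\cup\{u'\}$ differ from the colour of $y$, and recolouring $C$ with these gives a colouring of $G$. This is impossible, so $G'$ has a $6$-critical subgraph $W$.

Since $G$ is critical, $u'\in V(W)$. As $u'$ and $u$ have degree $5$ in $G'$, all their edges lie in $W$, and they are twins in $W$. Let $R:=V(W)\setminus\{u'\}$, and let $j$ be the number of edges of $G[R]$ not in $W$. Then $N[u]\setminus\{y\}\subseteq R$, $y\notin R$, and
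\begin{equation}\label{cloneeq}
p(R)=p(W)+11-5j.
\end{equation}
If $W=K_6$, then $N[u]\setminus\{y\}$ is a clique and we are done. So assume that $W\neq K_6$, and hence $|R|\geq 6$. We reach a contradiction in each of three cases.

\medskip\noindent
\textbf{Case 1: $v(W)=n$.}\\
Here $R=V\setminus\{y\}$, so $p(R)=p(G)-14+5\deg(y)$. By \eqref{cloneeq}, we have $p(W)=p(G)+5(\deg(y)-5+j)$. Theorem \ref{KYtight} forces $\deg(y)=5$ and $j=0$. Thus $W=G'$ is also a counterexample on $n$ vertices. Twins of $G$ other than $y$ remain twins in $G'$. We lose at most $|C|-1$ pairs of twins containing $y$, and gain $|C|$ pairs containing $u'$. This contradicts the choice of $G$.

\medskip\noindent
\textbf{Case 2: $v(W)<n$ and $p(R)\leq 15$.}\\
Now $|V\setminus R|\geq 2$ and $g(R)\leq 14$. By Lemma \ref{gap}, the set $V\setminus R$ is a clique of four low vertices and $g(R)=14$. Hence $p(G)=1$, contrary to Corollary \ref{nolowK4}.

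\medskip\noindent
\textbf{Case 3: $v(W)<n$ and $p(R)\geq 16$.}\\
By \eqref{cloneeq} and Observation \ref{smaller}, we have $p(W)=9$ and $j=0$. So $W$ is $6$-Ore, $G[R]=W-u'$, and $p(R)=20$. By Lemma \ref{avoidvertex} and Corollary \ref{holes}, the graph $W-u'$ contains an emerald of $W$. Let $K=\{w_1,\dots,w_5\}$ be its vertex set.

Recall that $u$ and $u'$ are twins in $W$. We have $u\notin K$, as otherwise $K\cup\{u'\}$ would induce a $K_6$ in $W$. Also no vertex of $K$ is adjacent in $W$ to $u$ or $u'$, as it would be adjacent to both and have degree at least $6$. Thus each $w_i$ has exactly one neighbour $a_i$ in $R\setminus K$, and $a_i\neq u$. Moreover, $w_i$ is low if and only if $w_i\notin\partial R$.

At least three vertices of $K$ lie in $\partial R$ by Lemma \ref{K5}, and at most three do by Lemma \ref{threecolours}. Say $K\cap\partial R=\{w_1,w_2,w_3\}$. Then $w_4$ and $w_5$ are twins by Lemma \ref{K5}, so $a_4=a_5$. By Lemma \ref{oneedge}, there is a colouring $\phi$ of $G[R]$ with $\phi(a_5)\neq\phi(u)$.

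As $\phi$ uses all five colours on $K$, the colours $\phi(a_1),\dots,\phi(a_5)$ are not all equal. Since $a_4=a_5$, neither are $\phi(a_1),\dots,\phi(a_4)$. Recolour $w_5$ with $\phi(u)$. By Hall's theorem, the other four colours can be placed on $w_1,\dots,w_4$ so that each $w_i$ avoids $\phi(a_i)$. In the resulting colouring of $G[R]$, the vertices $w_1,w_2,w_3$ and $u$ have distinct colours. But $u\in\partial R$, since $u$ is adjacent to $y$. This contradicts Lemma \ref{threecolours}.
\end{proof}

We finish the section by recording what this says about clusters. A low vertex is \textit{single} if its cluster has size one. A single vertex is \textit{linked} if it has a single neighbour, and is \textit{free} otherwise.

\begin{cor}\label{structure}
Let $C$ be a cluster with $|C|\geq 2$.
\begin{enumerate}[(i)]
\item If $C$ meets a clique $K$ of size five, then $C\subseteq K$, $|C|=2$, and the three vertices of $K\setminus C$ have degree at least $7$.
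\item Otherwise $|C|\leq 3$, and every neighbour of $C$ outside $C$ has degree at least $7$.
\end{enumerate}
\end{cor}

\begin{proof}
Every cluster has size at most three, since four low twins and their two other neighbours contain a $K_6-e$. Similarly, two cliques of size five through the same low vertex contain a $K_6-e$, so a low vertex lies in at most one such clique.

For (i), let $u\in C\cap K$. A twin of $u$ outside $K$ would form a $K_6$ with $K$, so $C\subseteq K$. By Lemma \ref{K5}, we have $|C|=2$ and no vertex of $K\setminus C$ is low. If some $y\in K\setminus C$ had degree $6$, then by Lemma \ref{clone} the set $N[u]\setminus\{y\}$ would be a second clique of size five containing $u$.

For (ii), let $u\in C$, and suppose that $y\notin C$ is a neighbour of $u$ of degree at most $6$. As $N[u]\setminus\{y\}$ is not a clique, Lemma \ref{clone} shows that $y$ lies in a cluster $C'$ with $|C'|>|C|$. Applying Lemma \ref{clone} with the roles of $u$ and $y$ exchanged, we find that $N[y]\setminus\{u\}$ is a clique. It contains the three low vertices of $C'$, contrary to Lemma \ref{K5}.
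\end{proof}

\begin{cor}\label{linked}
If $u$ and $u'$ are adjacent single vertices, then $N[u]\setminus\{u'\}$ is a clique whose only low vertex is $u$. In particular, the linked vertices induce a matching. Moreover, every vertex of degree $6$ has at most one linked neighbour.
\end{cor}

\begin{proof}
The first two assertions follow from Lemmas \ref{clone} and \ref{K5}. Suppose that a vertex $w$ of degree $6$ has two linked neighbours. The corresponding cliques $K$ and $K'$ are distinct, since each has only one low vertex, and both contain $w$. So $S:=K\cup K'$ is contained in $N[w]$, which has seven vertices. Hence $|K\cap K'|\in\{3,4\}$ and $p(S)\leq 2\cdot 20-26=14$. Then $g(S)\leq 13$, and Lemma \ref{gap} gives $n\leq|S|+1\leq 8$, a contradiction.
\end{proof}

\section{Discharging}\label{dischargingsection}

Give each vertex $u$ of $G$ the initial charge $5\deg(u)-28$. The total charge is
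\begin{equation}\label{total}
10e(G)-28v(G)=-2p(G)<0.
\end{equation}
Low vertices start with charge $-3$, and vertices of degree $6$ start with charge $2$. We move charge as follows, and write $\ch(u)$ for the final charge of $u$.

\medskip\noindent
\textbf{Discharging Rules}
\begin{enumerate}
\item A vertex of degree at least $7$ divides its initial charge equally among its low neighbours, if it has any.
\item A vertex of degree $6$ sends $1$ to each single neighbour.
\item A low vertex that is not single sends $1$ to each single neighbour.
\end{enumerate}

\begin{obs}\label{amounts}
In Rule 1, a vertex of degree $d\geq 7$ sends at least $\frac{5d-28}{d}\geq 1$ to each low neighbour. If it has two neighbours that are not low, then it sends at least $\frac{5d-28}{d-2}\geq\frac75$. Its final charge is nonnegative.
\end{obs}

\begin{claim}\label{clusterclaim}
If $u$ is low and not single, then $\ch(u)\geq 0$.
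\end{claim}

\begin{proof}
Let $C$ be the cluster containing $u$. Suppose first that $C$ meets a clique $K$ of size five. By Corollary \ref{structure}(i) and Observation \ref{amounts}, each of the three vertices of $K\setminus C$ sends at least $\frac75$ to $u$. The only neighbour of $u$ that can be single is the one outside $K$. So $\ch(u)\geq-3+\frac{21}{5}-1>0$.

Otherwise, by Corollary \ref{structure}(ii), the vertex $u$ has $6-|C|\geq 3$ neighbours of degree at least $7$ and no single neighbour. So $\ch(u)\geq-3+3=0$.
\end{proof}

\begin{claim}\label{singleclaim}
If $u$ is free, then $\ch(u)\geq 2$. If $u$ is linked, then $\ch(u)\geq 1$.
\end{claim}

\begin{proof}
A single vertex sends no charge, and receives at least $1$ from each neighbour that is not single. A free vertex has five such neighbours, and by Corollary \ref{linked} a linked vertex has four.
\end{proof}

A vertex of degree $6$ may end with negative charge. The surplus in Claim \ref{singleclaim} is enough to pay for all such vertices together. Let $F$ be the set of free vertices, $M$ the set of linked vertices, and $B$ the set of vertices of degree $6$.

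\begin{claim}\label{sixclaim}
We have $e(F\cup M,B)\leq 2|F|+|M|+2|B|$.
\end{claim}

\begin{proof}
By Corollary \ref{linked}, the set $M$ induces a matching. Partition it into sets $M_1$ and $M_2$, each containing one end of every edge of this matching. Both $F\cup M_1$ and $F\cup M_2$ are independent sets of low vertices.

Let $B_2$ be the set of vertices of $B$ with a neighbour in $M_2$, and let $B_1:=B\setminus B_2$. There is no edge between $B_1$ and $M_2$ by definition. There is no edge between $B_2$ and $M_1$, because a vertex of $B$ has at most one neighbour in $M$ by Corollary \ref{linked}. Applying Lemma \ref{count} twice, we obtain
\begin{align*}
e(F\cup M,B)&=e(F\cup M_1,B_1)+e(F\cup M_2,B_2)\\
&\leq(|F|+|M_1|+2|B_1|)+(|F|+|M_2|+2|B_2|)\\
&=2|F|+|M|+2|B|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem is false, and let $G$ be the counterexample chosen in Section \ref{minsection}. The vertices of $B$ have total final charge $2|B|-e(F\cup M,B)$. By Claim \ref{singleclaim}, the vertices of $F\cup M$ have total final charge at least $2|F|+|M|$. Every other vertex has nonnegative final charge, by Observation \ref{amounts} and Claim \ref{clusterclaim}. Using Claim \ref{sixclaim}, we conclude that
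\[\sum_{u\in V}\ch(u)\geq 2|F|+|M|+2|B|-e(F\cup M,B)\geq 0.\]
The rules preserve the total charge, so this contradicts \eqref{total}.
\end{proof}

\end{document}
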